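\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title{Why is the cylinder not the optimal pipe?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} A theorem of Henrot and Privat states that, among
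pipes with given volume, inlet and outlet, the cylinder does not minimize the
energy dissipated by a Navier-Stokes flow. We give a short proof which uses
only weak solutions. If the cylinder were a critical shape, the volume
constraint would provide a multiplier $\kappa$. Testing the optimality
condition with explicit plane flows, we find that $\kappa$ equals $0$ at the
inlet and equals the radius of the pipe at the outlet.

\medskip
\noindent{\bf Keywords:} shape optimization, Navier-Stokes, Poiseuille flow,
corner flows

\medskip
\noindent{\bf AMS classification:} primary: 49Q10, secondary: 49K20, 35Q30,
76D55

\section{Introduction}
The straight circular pipe is the natural candidate for carrying a viscous
fluid at the least cost. However, A. Henrot and Y. Privat \cite{HP}, \cite{HPn}
found that it does not minimize the dissipated energy at fixed volume, when the
velocity is prescribed at the inlet and the stress at the outlet.
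M. Bergounioux and Y. Privat \cite{BP} extended this negative result in their
study of the Stokes system in axisymmetric domains. In the other direction,
A. Schulz \cite{Sch} has given a symmetrization argument in favour of the
cylinder. We do not compare the settings in detail, but formula (\ref{dJ})
below shows that the gain obtained here is entirely due to the radial velocity
which the outlet condition allows.

The proof in \cite{HP} shows that an over-determined adjoint system has no
solution. It goes through the $C^1$ regularity of the adjoint state up to the
two rims of the cylinder, its axial symmetry, a Neumann condition for the
adjoint pressure, an affine function built from this pressure, and identities
for second derivatives on the two end discs. We keep two ideas of \cite{HP}:
to introduce an adjoint state, and to compute one constant at both ends of the
pipe. None of the five steps just listed is needed. The constant is simply the
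multiplier of the volume constraint, and a single Cauchy-Schwarz estimate gives
its value at either end. Our tools are the inequalities of Korn and Hardy, the
Lax-Milgram lemma, the implicit function theorem and the identity theorem for
holomorphic functions. No elliptic regularity is used.

Our test functions are homogeneous biharmonic functions in a corner, of the
kind studied by M. L. Williams \cite{Wi} and H. K. Moffatt \cite{Mo}. Treating
their degree as a complex variable goes back to the Mellin transform method of
V. A. Kondrat'ev \cite{Ko}, and pairing a solution with singular model
solutions to V. G. Maz'ya and B. A. Plamenevskii \cite{MP}. A. Osses and
J.-P. Puel \cite{OP} used a corner to rule out another over-determined Stokes
problem. We borrow these ideas, but no result of these papers.

Section \ref{sec2} recalls the problem and states the theorem, which is proved
in section \ref{sec3}. Two remarks are collected in section \ref{sec4}.

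\section{The shape optimization problem}\label{sec2}
We use cylindrical coordinates $(r,\theta,z)$. A subscript on a vector denotes
a component, never a derivative. Fix $R,L>0$ and the discs
$E=\{r\le R,\ z=0\}$ (the inlet) and $S=\{r\le R,\ z=L\}$ (the outlet). The
class $\mathcal{O}_V$ consists of the bounded simply connected domains
$\Om\subset\{0<z<L\}$ of volume $V=\pi R^2L$ whose closure meets the planes
$z=0$ and $z=L$ exactly in $E$ and $S$. The remaining part of $\p\Om$ is the
wall $\Gamma$. The cylinder is $\Om_0=\{r<R,\ 0<z<L\}$.

Given a viscosity $\mu>0$ and constants $c<0$ and $p_1$, set
$$\bu_0=c(r^2-R^2)\be_z,\qquad \mathbf{h}=2\mu cr\,\be_r-p_1\be_z,\qquad
\ep(\bu)=\tfrac12(\nabla\bu+\nabla\bu^T).$$
The state equation and the criterion are
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
-\mu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p=0,\quad \dv\bu=0 & \text{in }\Om,\\
\bu=\bu_0 & \text{on }E,\\
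\bu=0 & \text{on }\Gamma,\\
-p\mathbf{n}+2\mu\ep(\bu)\mathbf{n}=\mathbf{h} & \text{on }S,
\end{array}\right.
\end{equation}
$$J(\Om)=2\mu\int_\Om|\ep(\bu)|^2 .$$
Let $H(\Om)$ be the space of divergence-free fields of $H^1(\Om)^3$ which vanish
on $E\cup\Gamma$. A solution of (\ref{NS}) is a divergence-free field
$\bu\in H^1(\Om)^3$, with the prescribed values on $E\cup\Gamma$, such that
\begin{equation}\label{weak}
\int_\Om \Big(2\mu\,\ep(\bu):\ep(\ff)+(\bu\cdot\nabla)\bu\cdot\ff\Big)
=\int_S\mathbf{h}\cdot\ff\qquad\forall\,\ff\in H(\Om).
\end{equation}
The Poiseuille flow $\bu_0$, with the pressure $4\mu c(z-L)+p_1$, solves the
Navier-Stokes equations in all of $\R^3$ and satisfies the condition on $S$.
It therefore satisfies (\ref{weak}) in every Lipschitz pipe, and it is the
solution of (\ref{NS}) in $\Om_0$. The linearization of (\ref{weak}) at this
solution is the bilinear form
$$a(\bw,\ff)=\int_{\Om_0}\Big(2\mu\,\ep(\bw):\ep(\ff)
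+\big((\bu_0\cdot\nabla)\bw+(\bw\cdot\nabla)\bu_0\big)\cdot\ff\Big).$$

We make the same standing assumption as \cite{HP}: $\mu$ is large enough for
the state to be unique, so that $J$ is well defined, and for $a$ to be coercive
on $H:=H(\Om_0)$. Coercivity for large $\mu$ follows from Korn's inequality
$\|\ff\|_{H^1}\le C\|\ep(\ff)\|_{L^2}$ on $H$, since the convective terms of $a$
do not depend on $\mu$.

For $\varphi\in C_c^\infty(0,L)$ with $\int_0^L\varphi=0$ and for small $|t|$,
consider the pipe
$$\Om_t=\{r^2<R^2(1+t\varphi(z)),\ 0<z<L\}.$$
Its volume is exactly $V$, and it belongs to $\mathcal{O}_V$.

\begin{theo}[Henrot-Privat]\label{main}
The cylinder does not minimize $J$ in $\mathcal{O}_V$. More precisely,
$\varphi$ can be chosen so that
$\frac{\mathrm{d}}{\mathrm{d}t}J(\Om_t)|_{t=0}<0$.
\end{theo}

The same holds for the Stokes system, for every $\mu>0$: it suffices to erase
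the convective terms in what follows.

\section{Proof of the main theorem}\label{sec3}
From now on, $\Gamma$ is the wall of the cylinder.

\subsection{The shape derivative}
\begin{prop}\label{deriv}
Let $\varphi\in C_c^\infty(0,L)$ have zero mean. There is a divergence-free
field $\bw\in H^1(\Om_0)^3$ such that $\bw=0$ on $E$, $\bw=\varphi\be_z$ on
$\Gamma$, $a(\bw,\ff)=0$ for all $\ff\in H$, and
\begin{equation}\label{dJ}
\frac{\mathrm{d}}{\mathrm{d}t}J(\Om_t)\Big|_{t=0}=-4\mu c^2R^2\int_S r\,w_r .
\end{equation}
\end{prop}

\begin{proof}
Let $T_t:\Om_0\to\Om_t$ be the map which multiplies $r$ by
$(1+t\varphi(z))^{1/2}$, and let $P_t$ be its Piola transform,
$(P_t\ff)\circ T_t=(\det DT_t)^{-1}DT_t\,\ff$. It preserves divergence-free
fields and is the identity near $E$ and $S$, so $P_tH=H(\Om_t)$. We look for
the state in the form $\bu_t=P_t(\bu_0+\bk)$ with $\bk\in H$. With test fields
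$P_t\ff$, and after a change of variables, (\ref{weak}) becomes an equation
$F(t,\bk)=0$ in $H'$. The map $F$ is smooth, because it is a polynomial of
degree two in $\bk$ with smooth coefficients and $H^1\subset L^4$. Moreover
$F(0,0)=0$, and $\p_{\bk}F(0,0)=a$ is invertible. The implicit function theorem
gives a smooth curve of solutions $\bk_t$ with $\bk_0=0$. Thus
$$\bu_t=\bu_0+P_t\bw_t,\qquad\text{where}\quad
\bw_t=\bu_0+\bk_t-P_t^{-1}\bu_0 .$$
The field $\bw_t$ is divergence-free, zero on $E$, smooth in $t$ and zero for
$t=0$. We define $\bw$ by $\bw_t=-cR^2t\,\bw+O(t^2)$ in $H^1(\Om_0)^3$. On
$\Gamma$ we have $\bu_0+\bk_t=0$ and $\bu_0\circ T_t=cR^2t\varphi\,\be_z$,
whence $\bw=\varphi\be_z$. Both $\bu_t$ and $\bu_0$ satisfy (\ref{weak}) in
$\Om_t$. Subtracting, dividing by $t$ and letting $t\to0$ gives $a(\bw,\ff)=0$
for $\ff\in H$. Next,
$$J(\Om_t)=2\mu\int_{\Om_t}|\ep(\bu_0)|^2
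-4\mu cR^2t\int_{\Om_0}\ep(\bu_0):\ep(\bw)+O(t^2).$$
As $|\ep(\bu_0)|^2=2c^2r^2$, the first term is
$2\pi\mu c^2R^4\int_0^L(1+t\varphi)^2=J(\Om_0)+O(t^2)$. In the second one,
$$\int_{\Om_0}\ep(\bu_0):\ep(\bw)=c\int_{\Om_0}r(\p_zw_r+\p_rw_z)
=c\int_Srw_r+cR\int_\Gamma w_z-2c\int_{\Om_0}w_z .$$
The integral over $\Gamma$ is zero because $\varphi$ has zero mean. So is the
last integral: $\bw$ is divergence-free, zero on $E$ and tangent to $\Gamma$,
hence has no flux through any cross-section. This proves (\ref{dJ}).
\end{proof}

\subsection{The optimality condition}
Suppose that Theorem \ref{main} is false. Since $\varphi$ can be replaced by
$-\varphi$, the derivative (\ref{dJ}) then vanishes for every $\varphi$ with
zero mean. By the Lax-Milgram lemma, there is an adjoint state $\bv\in H$ such
that
$$a(\ff,\bv)=\int_Srf_r\qquad\forall\,\ff\in H .$$
Let $X$ be the space of divergence-free fields $\bW\in H^1(\Om_0)^3$ such that
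$\bW=0$ on $E$ and $\bW=\varphi(z)\be_z$ on $\Gamma$ for some
$\varphi\in C_c^\infty(0,L)$, of any mean. If $\bW\in X$ and
$\int_\Gamma W_z=0$, Proposition \ref{deriv} provides $\bw$ with
$\bW-\bw\in H$, and
$$a(\bW,\bv)=a(\bW-\bw,\bv)=\int_Sr(W_r-w_r)=\int_SrW_r .$$
A linear form which vanishes on the kernel of another is a multiple of it.
Hence there is $\kappa\in\R$ such that
\begin{equation}\label{opt}
a(\bW,\bv)=\int_SrW_r+\kappa\int_\Gamma W_z
\end{equation}
for all $\bW\in X$, and by continuity for all $\bW$ in the closure
$\overline X$ of $X$ in $H^1$. We are going to show that $\kappa=0$ and that
$\kappa=R$.

\subsection{A family of auxiliary functions}
Near each rim, a meridian section of the cylinder is a quadrant $x,y>0$, with
the wall at $x=0$ and the end disc at $y=0$. We refer to the two rims as cases
$(E)$ and $(S)$. Let $(\rho,\alpha)$ be polar coordinates in the $(x,y)$ plane,
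and write $\curl\psi=(\p_y\psi,-\p_x\psi)$. For $\lambda\in\C$, consider the
harmonic function
$$h_\lambda=\rho^\lambda\,\frac{\sin\lambda\alpha}{\lambda}\quad
\text{in case }(E),\qquad
h_\lambda=\rho^\lambda\cos\lambda\alpha\quad\text{in case }(S),$$
which is entire in $\lambda$. With $A=h_{\lambda-1}(0,1)\,h_\lambda$ and
$B=(\lambda-1)\,h_\lambda(0,1)\,h_{\lambda-1}$, we define a stream function and
a stress tensor by
$$\psi_\lambda=A+y(B-\p_yA),\qquad
\Sigma_\lambda=2\ep(\curl\psi_\lambda)+2\,\p_x(B-\p_yA)\,\mathrm{Id}.$$
They are smooth in the closed quadrant minus the origin, entire in $\lambda$,
and homogeneous of degrees $\lambda$ and $\lambda-2$.

\begin{lemma}\label{plane}
For every $\lambda\in\C$:
\begin{description}
\item[(i)] $\dv\Sigma_\lambda=0$ in the quadrant;
\item[(ii)] $\psi_\lambda=0$ on $x=0$;
\item[(iii)] on $y=0$, one has $\psi_\lambda=\p_y\psi_\lambda=0$ in case $(E)$,
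and $\Sigma_\lambda\be_y=0$ in case $(S)$.
\end{description}
Moreover, $\p_x\psi_0(0,1)=-2$ in case $(E)$, and
$\p_x\psi_0(0,1)=\p_y\psi_0(1,0)=-1$ in case $(S)$.
\end{lemma}

\begin{proof}
The function $G=B-\p_yA$ is harmonic, so $\Delta\psi_\lambda=2\p_yG$ and
$\Delta\curl\psi_\lambda=-2\nabla\p_xG$. This is (i). By homogeneity,
$\psi_\lambda(0,1)=(1-\lambda)A(0,1)+B(0,1)=0$, which gives (ii). On $y=0$ we
have $\psi_\lambda=A$, $\p_y\psi_\lambda=B$ and
$$\Sigma_\lambda\be_y=\big(\p_y^2\psi_\lambda-\p_x^2\psi_\lambda,\
2\p_xG-2\p_x\p_y\psi_\lambda\big)=2\big(\p_yB,\,-\p_x\p_yA\big).$$
Since $A$ and $B$ are odd in $y$ in case $(E)$ and even in case $(S)$, (iii)
follows. The last assertion is read from the formulas
$$\psi_0=\alpha-\frac{xy}{\rho^2}-\frac{\pi}{2}\frac{y^2}{\rho^2}\quad
\text{in case }(E),\qquad \psi_0=-\frac{xy}{\rho^2}\quad\text{in case }(S).$$
\end{proof}

\subsection{End of the proof}
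We treat the two rims together. Put $x=R-r$, and $y=z$ in case $(E)$,
$y=L-z$ in case $(S)$. Fix $0<d<\min(R,L)$, the quarter disc
$Q=\{x,y>0,\ \rho<d\}$, and a smooth function $\chi(\rho)$ equal to $1$ for
$\rho\le d/3$ and to $0$ for $\rho\ge2d/3$. Set
$$\bY_\lambda=\curl(\chi\psi_\lambda),\qquad \bW_\lambda=\bY_\lambda/r .$$
We regard $\bW_\lambda$, extended by zero, as an axisymmetric field on $\Om_0$
with no $\be_\theta$ component. It is divergence-free, because the plane field
$\bY_\lambda$ is.

For real $\lambda>3$, we have $\bW_\lambda\in\overline X$. Indeed, replacing
$\chi(\rho)$ by $\chi(\rho)-\chi(\rho/\delta)$ with small $\delta$ gives an
element of $X$, by (ii) and (iii), and changes $\bW_\lambda$ by
$O(\delta^{\lambda-1})$ in $H^1$. We insert $\bW_\lambda$ in (\ref{opt}) and
continue both sides analytically towards $\lambda=0$.

\medskip
\noindent\textit{The right-hand side.} By homogeneity, it equals
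$$m(\lambda)=\left\{\begin{array}{ll}
\displaystyle-2\pi\kappa\,\p_x\psi_\lambda(0,1)\int_0^d\chi(s)s^{\lambda-1}\dd s
&\text{in case }(E),\\[3mm]
\displaystyle2\pi\int_0^d\big[\kappa\,\p_x\psi_\lambda(0,1)
-(R-s)\,\p_y\psi_\lambda(1,0)\big]\chi(s)s^{\lambda-1}\dd s
&\text{in case }(S).
\end{array}\right.$$
This function is holomorphic for $\re\lambda>0$. For continuous $f$, we have
$\lambda\int_0^df(s)s^{\lambda-1}\dd s\to f(0)$ as $\lambda\downarrow0$. So
Lemma \ref{plane} gives
\begin{equation}\label{res}
\lim_{\lambda\downarrow0}\lambda\,m(\lambda)=\left\{\begin{array}{ll}
4\pi\kappa&\text{in case }(E),\\
2\pi(R-\kappa)&\text{in case }(S).
\end{array}\right.
\end{equation}

\noindent\textit{The left-hand side.} It involves $\bv$ only through the plane
field
$$\bZ=(Z_r,Z_z)=r\int_0^{2\pi}(v_r,v_z)\dd\theta\ \in H^1(Q)^2 .$$
Since $\bv\in H$, we have $\p_rZ_r+\p_zZ_z=0$, and $\bZ$ vanishes on $x=0$, and
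also on $y=0$ in case $(E)$. Hardy's inequality in the variable $x$ gives
$\|\bZ/x\|_{L^2(Q)}\le2\|\p_x\bZ\|_{L^2(Q)}$, so that
$$g:=|\nabla\bZ|+|\bZ|/\rho\ \in L^2(Q).$$
Integration in $\theta$ yields
$a(\bW_\lambda,\bv)=\int_Qb(\bY_\lambda,\bZ)\dd x\dd y$, where, $\ep$ being now
the plane symmetric gradient,
$$b(\bY,\bZ)=2\mu r\,\ep\Big(\frac{\bY}{r}\Big):\ep\Big(\frac{\bZ}{r}\Big)
+\frac{2\mu}{r^3}Y_rZ_r+\frac{c(r^2-R^2)}{r}\,\p_z\bY\cdot\bZ+2c\,Y_rZ_z .$$
The only term with derivatives on both fields is
$\frac{2\mu}{r}\ep(\bY):\ep(\bZ)$. As $r\ge R-d$ and $|r-R|\le\rho$ in $Q$, we get
\begin{equation}\label{freeze}
\Big|b(\bY,\bZ)-\frac{2\mu}{R}\,\ep(\bY):\ep(\bZ)\Big|
\le C\big(\rho|\nabla\bY|+|\bY|\big)\,g .
\end{equation}
For $\lambda>3$, $\Sigma_\lambda$ is $C^1$ on $\overline Q$, and Green's formula
gives $\int_Q\Sigma_\lambda:\nabla(\chi\bZ)=0$. Indeed $\dv\Sigma_\lambda=0$, and
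on each side of $Q$ either $\chi\bZ$ or $\Sigma_\lambda\mathbf{n}$ vanishes.
Therefore, for $\lambda>3$,
$$a(\bW_\lambda,\bv)=I(\lambda):=\int_Q\Big(b(\bY_\lambda,\bZ)
-\frac{\mu}{R}\,\Sigma_\lambda:\nabla(\chi\bZ)\Big)\dd x\dd y .$$
This integrand is entire in $\lambda$. It is bounded by
$C\rho^{\re\lambda-1}g$, with $C$ uniform for $\lambda$ in any bounded subset of
$\C$. For $\rho\ge d/3$ the bound is clear. For $\rho<d/3$ it follows from
(\ref{freeze}) and homogeneity, because there $\chi=1$ and, $\bZ$ being
divergence-free, $\Sigma_\lambda:\nabla\bZ=2\ep(\bY_\lambda):\ep(\bZ)$. Since
$\rho^{\sigma-1}\in L^2(Q)$ for all $\sigma>0$, the function $I$ is holomorphic
for $\re\lambda>0$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
|I(\lambda)|\le C\|g\|_{L^2(Q)}\Big(\int_0^d\rho^{2\lambda-1}\dd\rho\Big)^{1/2}
=O(\lambda^{-1/2})\qquad\text{as }\lambda\downarrow0 .
\end{equation}

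\noindent\textit{Conclusion.} According to (\ref{opt}), the holomorphic
functions $I$ and $m$ agree on $(3,\infty)$, hence on the whole half-plane
$\re\lambda>0$. By (\ref{CS}), both limits in (\ref{res}) are zero. The inlet
gives $\kappa=0$ and the outlet gives $\kappa=R$. This contradiction proves
Theorem \ref{main}.\qed

\section{Some remarks}\label{sec4}
\subsection{The meaning of the two values}
Formally, (\ref{opt}) says that the shear stress $\mu(\p_rv_z+\p_zv_r)$ of the
adjoint state equals $\kappa$ on the wall. If $\bv$ were $C^1$ up to the rims,
this stress would be $0$ on the inlet rim, by the no-slip conditions, and $R$ on
the outlet rim, by the natural boundary condition on $S$. But such regularity,
for which \cite{HP} gives a brief reflection argument, is delicate. In case
$(S)$ one computes
$$\p_x\psi_\lambda(0,1)=\sin^2(\pi\lambda/2)-(\lambda-1)^2,$$
which vanishes for some $\lambda\in(1,2)$. For this value, $\curl\psi_\lambda$ is
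a Stokes flow of finite energy in $Q$, with no slip on the wall and no stress on
the outlet, and its gradient is unbounded; compare \cite{Wi}. The proof above
does not depend on whether $\bv$ has such a singularity.

\subsection{What the proof also gives}
The fields $\bW_\lambda$ are supported within distance $d$ of the rims. The
argument is thus unchanged if all functions $\varphi$ are required to be
supported in $(0,d)\cup(L-d,L)$. Hence the cylinder can be improved by a smooth
axisymmetric deformation located arbitrarily close to its two ends. Also, the
size of $\mu$ served only to define $J$ and to invert $a$. The conclusion holds
for every $\mu>0$ such that $a$ defines an isomorphism from $H$ to $H'$, if $J$
is evaluated along the branch of solutions issued from the Poiseuille flow.

\end{document}
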